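# Switching between regimes of synchronization at arbitrarily weak coupling in time-delayed maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two unidirectionally coupled delayed maps can synchronize with either of two lags, depending on how the slave is tuned. Masoller and Zanette found both regimes to be simultaneously stable only at strong coupling, where the two tunings are far apart. They asked for a tractable map in which a small parameter change takes the slave from one regime to the other. We prove that this happens in a family of delayed Hénon maps. For every feedback delay $n_1\ge2$ and every sufficiently weak coupling, both regimes are stable for a positive-measure set of chaotic masters in a one-parameter family. For $n_1\ge3$, retuning the slave produces the transition, in either direction, with probability arbitrarily close to one. For $n_1=2$ the model is the Hénon map of Masoller and Zanette, with their value $b=0.3$, and we prove the transition in one direction.

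## 1. Introduction

A chaotic system with delayed feedback can drive a second system so that the response either follows the driver or anticipates it [2,3]. For maps with feedback delay $n_1$ and coupling delay $n_2$, Masoller and Zanette [1] showed that there are two exact synchronized solutions, with lags $n_2-n_1$ (regime I) and $n_2$ (regime II). The slave parameters that support them differ by the coupling strength $\eta$. In their simulations of logistic and Hénon maps, the two solutions were stable together only for large $\eta$. They concluded that a small change of the slave cannot cause a transition in these maps, in contrast with lasers near threshold. They left open the problem of finding a delayed map where the transition occurs and can be analyzed.

The analytical work known to us does not settle this problem. Exact stability conditions are available for discontinuous maps of constant slope [5,6]. In particular, Ref. [5] shows that anticipation is stable at weak coupling in a Bernoulli map of slope close to one, but it does not treat switching between the two tunings. Other results concern strong coupling [4] or the limit of long delay [7]. The transitions studied in Ref. [8] are produced by changing the coupling delay, within a single regime.

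Here we solve the problem for quadratic maps. The mechanism is type-I intermittency [9]: the master is chaotic on a whole interval, but spends most of its time near a neutral cycle, on which a weak coupling suffices to damp errors. Section 2 gives a general criterion for stability and switching. Section 3 applies it to delayed Hénon maps whose master reduces exactly to a one-dimensional map, so that chaos follows from a theorem of Homburg and Young [10]. Section 4 summarizes the results and their limits.

## 2. Master-slave coupled delayed maps near a neutral cycle

Write $N=n_1$ and $\mathbf x_n=(x_n,\dots,x_{n-N})$. The master and the slave are

$$x_{n+1}=\alpha f(x_n)+\beta f(x_{n-N})+g(\mathbf x_n),\tag{1}$$

$$y_{n+1}=\alpha_s f(y_n)+\beta_s f(y_{n-N})+g(\mathbf y_n)+\eta f(x_{n-n_2}),\tag{2}$$

with $f$ and $g$ of class $C^2$. Allowing $g$ to depend on the history lets us write Hénon maps in scalar form.

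Point I is $(\alpha_s,\beta_s)=(\alpha,\beta-\eta)$ and point II is $(\alpha-\eta,\beta)$. Set $d=N$ at point I, $d=0$ at point II, and $X_n=x_{n+d-n_2}$. At either point,

$$y_{n+1}=\alpha f(y_n)+\beta f(y_{n-N})+g(\mathbf y_n)+\eta\,[f(X_{n-d})-f(y_{n-d})],\tag{3}$$

which has the synchronized solution $y_n=X_n$ [1]. Let $\Lambda_d$ be the largest Lyapunov exponent of Eq. (3) along this solution. The regime is stable when $\Lambda_d<0$.

By a *switch* we mean the following experiment. The slave is synchronized in one regime, and at $n=0$ its parameters are reset to the other point, a distance $\sqrt2\,\eta$ away. The switch *succeeds* if the slave then converges exponentially to the other synchronized solution.

Suppose that at $(\alpha_*,\beta_*)$ the master has a cycle $\mathbf p_0,\dots,\mathbf p_{P-1}$ with a simple multiplier equal to 1 and all other multipliers inside the unit circle. Let $M_i(\eta)$ be the $P$-step linearization of Eq. (3) along this cycle, starting at $\mathbf p_i$. Its leading eigenvalue does not depend on $i$ and has the form

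$$\rho_d(\eta)=1-\sigma_d\,\eta+O(\eta^2).\tag{4}$$

Now take $(\alpha,\beta)$ at a distance $\mu$ from $(\alpha_*,\beta_*)$. Let the master be stationary, with an ergodic invariant probability measure $\nu$ supported in a fixed bounded set. All probabilities refer to $\nu$. Denote by $R(\mathbf x)$ the distance from $\mathbf x$ to the cycle, and put

$$\theta=\mu+\int R\,d\nu .$$

**Proposition 1.** *Suppose that $\sigma_d>0$ in both regimes. There are positive constants $c,C,\eta_0$, independent of $\alpha,\beta,\nu$, such that the following hold for $C\theta\le\eta\le\eta_0$.*

*(a) In both regimes, $P\Lambda_d\le-\sigma_d\eta/2$.*

*(b) Except on an event of probability at most $C\theta/\eta$, every slave with $|\mathbf y_0-\mathbf X_0|\le c\eta$ converges exponentially to the synchronized solution.*

*(c) If $P$ divides $N$, a switch in either direction succeeds with probability at least $1-C\theta/\eta$.*

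*Proof.* For small $\eta$, the remaining eigenvalues of $M_i(\eta)$ have modulus less than some fixed $q<1$. Let $\Pi_i$ be the spectral projection associated with $\rho_d$, and define

$$\|e\|_i=\max\Big\{|\Pi_ie|,\ \sup_{k\ge0}q^{-k}|M_i^k(1-\Pi_i)e|\Big\}.$$

These norms are equivalent to the Euclidean norm, uniformly in $\eta$, and $\|M_i\|_i=\rho_d$. We measure the error $e_k=\mathbf y_{kP}-\mathbf X_{kP}$ in the norm of the cycle point $\mathbf p_i$ nearest to $\mathbf X_{kP}$. Write $R_k=R(\mathbf X_{kP})$.

While $\|e_k\|\le1$, the mean value theorem gives $e_{k+1}=B_ke_k$ with

$$B_k=M_i(\eta)+O(\mu+R_k+\|e_k\|).$$

If $\mu+R_k$ is below a fixed small number, the nearest cycle point is the same $P$ steps later. Otherwise the change of norm costs a bounded factor, which is at most $\exp O(\mu+R_k)$. In both cases,

$$\|e_{k+1}\|\le\|e_k\|\exp\big[-\sigma_d\eta+C_1(\eta^2+\mu+R_k+\|e_k\|)\big].\tag{5}$$

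For the linearized equation, the last term in the exponent is absent. Summing the exponents and averaging over $\nu$ gives $P\Lambda_d\le-\sigma_d\eta+C_1(\eta^2+\theta)$, which implies (a).

For (b), put $t=\sigma_d\eta/8C_1$. Choose the constants so that $\eta^2$, $\mu$ and $\|e_0\|$ are at most $t$. By the maximal ergodic inequality for the $P$th iterate of the master,

$$\sum_{k<K}R_k\le Kt\quad\text{for all }K\ge1,$$

except with probability at most $\theta/t$. When these inequalities hold, induction in Eq. (5) gives $\|e_K\|\le e^{-K\sigma_d\eta/2}\|e_0\|$ for all $K$.

For (c), the error just after the switch is $\pm(\mathbf x_{m+N}-\mathbf x_m)$, with $m=-n_2$. Since $P$ divides $N$, the $N$th iterate of the master at $(\alpha_*,\beta_*)$ fixes every point of the cycle. The error is therefore $O(\mu+R(\mathbf x_m))$. By Markov's inequality, it exceeds $c\eta$ with probability $O(\theta/\eta)$. Now apply (b). ∎

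Expansions such as Eq. (4) are familiar from delayed feedback control [11]. Obtaining a basin of positive measure from contraction on average goes back to the theory of riddled basins [12].

## 3. Synchronization of delayed Hénon maps

### 3.1. An exactly reducible master

Consider the master

$$u_{n+1}=1-\alpha u_n^2-\beta u_{n-N}^2+b\,u_{n+1-N},\qquad |b|<1,\tag{6}$$

with the slave $w_n$ given by Eq. (2) for $f(u)=-u^2$. For $N=2$ this is exactly the delayed Hénon system of Ref. [1] with $n_1=2$, after eliminating its second coordinate. For other $N$, the linear term is that of the generalized Hénon map [13].

We take

$$\beta=-b\alpha,\qquad a=\frac{\alpha}{1-b},\qquad \epsilon=\frac{\eta}{\alpha},\qquad F(x)=x^2-a.$$

In the variable $x=-\alpha u$, Eq. (6) factorizes:

$$x_{n+1}-F(x_n)=b\,[x_{n+1-N}-F(x_{n-N})].\tag{7}$$

Thus every bounded orbit approaches, exponentially fast, the invariant curve on which $x_{n+1}=F(x_n)$. We take the master on this curve. With $y=-\alpha w$ and $r_n=y_n-F(y_{n-1})$, Eq. (3) becomes

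$$r_{n+1}=b\,r_{n+1-N}+\epsilon\,[F(X_{n-d})-F(y_{n-d})].\tag{8}$$

We use the following facts about the quadratic family.

- For every $P\ge3$ there is a window of period $P$ that opens by a saddle-node bifurcation and lies in no other window [14]. An example is the window with kneading sequence $RL^{P-2}$.
- At its opening parameter $a_*$, the cycle $p_0,\dots,p_{P-1}$ has multiplier 1. It is nondegenerate: $(F^P)''(p_0)\ne0$ and $\partial_aF^P(p_0)\ne0$ [15].
- **Theorem of Homburg and Young [10].** On the side of $a_*$ where the cycle has disappeared, there is a parameter set $\Omega$ with positive Lebesgue density at $a_*$ and the following properties. For $a\in\Omega$, the map $F$ has an absolutely continuous invariant probability measure $\nu_a$ with support $[-a,a^2-a]$. As $a\to a_*$ in $\Omega$, $\nu_a$ converges weakly to the uniform measure on the cycle.
- Such a measure is ergodic and has a positive Lyapunov exponent. It describes Lebesgue-almost every orbit in the interval [14,16].

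We lift $\nu_a$ to the curve of histories $(F^Nx,\dots,Fx,x)$. The master is then chaotic, and weak convergence gives

$$\theta(a)\to0\qquad\text{as }a\to a_*,\ a\in\Omega.\tag{9}$$

Only Eq. (9) is needed below, but a rate is also available. Put $\gamma=|a-a_*|$. Homburg and Young also show that a fixed small neighborhood $V$ of the cycle satisfies $1-\nu_a(V)=O(\sqrt\gamma)$. Inside $V$, the map $F^P$ advances the displacement $s$ from the cycle by an amount comparable to $\gamma+s^2$. One passage through $V$ therefore adds at most a constant times $\int_{-1}^{1} ds/\sqrt{\gamma+s^2}=O(\ln(1/\gamma))$ to the sum of the distances. Each passage ends with a step outside $V$, so

$$\theta(a)=O\big(\sqrt\gamma\,\ln(1/\gamma)\big).\tag{10}$$

We next compute $\sigma_d$. Let $m_n=2p_n$, with indices modulo $P$. Define the periodic sequence $\xi_n$ by $\xi_0=1$ and $\xi_{n+1}=m_n\xi_n$. Along the cycle, the linearization of Eq. (8) is

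$$\delta_{n+1}=m_n\delta_n+\omega_{n+1},\qquad \omega_{n+1}=b\,\omega_{n+1-N}-\epsilon\, m_{n-d}\,\delta_{n-d}.$$

At $\epsilon=0$ this system is triangular. It has the simple multiplier 1, and its other multipliers have modulus $|b|^{P/N}<1$, as Section 2 requires.

The leading Floquet solution, normalized by $\delta_0=1$, satisfies

$$\delta_n=\xi_n+O(\epsilon),\qquad \omega_n=-\epsilon\sum_{k\ge0}b^k\xi_{n-d-kN}+O(\epsilon^2).$$

Summing the identity $\delta_n/\xi_n-\delta_{n-1}/\xi_{n-1}=\omega_n/\xi_n$ over one period gives $\rho_d-1$. Hence

$$\alpha_*\sigma_d=\sum_{k\ge0}b^k\,\Gamma_{d+kN},\qquad \Gamma_j=\sum_{n=0}^{P-1}\frac{\xi_{n-j}}{\xi_n}.\tag{11}$$

### 3.2. Delays $n_1\ge3$

Choose a window as above whose period $P\ge3$ divides $N$, for instance $P=N$. Every $\Gamma_{d+kN}$ then equals $P$. In both regimes,

$$\sigma_d=\frac{P}{(1-b)\alpha_*}>0.$$

Proposition 1 and Eq. (9) give our first result.

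**Theorem 2.** *Let $n_1\ge3$ and $|b|<1$. There are $C,\eta_0>0$ such that, for $a\in\Omega$ and $C\theta(a)\le\eta\le\eta_0$, the master is chaotic and both regimes are stable. A switch in either direction succeeds with probability at least $1-C\theta(a)/\eta$.*

For each $\eta\le\eta_0$, the theorem applies to all $a\in\Omega$ close enough to $a_*$, which form a set of positive measure. The probability of success tends to one as $a\to a_*$. By Eq. (10), a coupling of order $\sqrt\gamma\ln(1/\gamma)$ suffices, while $\alpha$ and $\beta$ tend to fixed values.

Here the two regimes nearly coincide during laminar phases. They differ in the chaotic bursts, which the slave performs $n_1$ steps earlier in regime I than in regime II.

### 3.3. The Hénon map with $n_1=2$

Now let $N=2$ and $0\le b\le1/2$. This includes the value $b=0.3$ of Ref. [1]. No window of period $P\ge3$ has a period dividing $N$, so the signs in Eq. (11) must be checked. We use a cycle of period five and write $G=F^5$.

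For $1.62\le a\le1.626$ and $|x|\le0.05$, the iterates $x_j=F^j(x)$ satisfy

$$\begin{aligned}x_1&\in[-1.626,-1.6175],& x_2&\in[0.996,1.018],\\ x_3&\in[-0.634,-0.583],& x_4&\in[-1.287,-1.218].\end{aligned}\tag{12}$$

It follows that $G'(x)=2xQ(x)$, where $Q=16x_1x_2x_3x_4\in[-21.7,-18.3]$.

At $a=1.62$ we have $G(0)<-0.06$. On $[-0.05,0]$ this gives $G(x)-x\le-0.06+|x|-18x^2<0$. At $a=1.626$ we have $G(0)>0$. So the maximum of $G(x)-x$ on $[-0.05,0]$ vanishes at some $a_*\in(1.62,1.626)$.

This maximum is attained at an interior point $p_0$, since $G'(-0.05)>1$ and $G'(0)=0$. Thus $p_0$ has period five and multiplier 1, and $G(x)\le x$ near $p_0$. Moreover, $p_0=1/(2Q(p_0))\in[-0.028,-0.023]$, and $p_1,\dots,p_4$ obey Eq. (12). Since five is prime, this window lies in no other, and Section 3.1 applies.

For $1\le j\le4$, $\Gamma_j$ is the sum of the five products of $5-j$ cyclically consecutive slopes $m_n$. The bounds above give

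$$\Gamma_1>-23,\qquad\Gamma_2>12,\qquad\Gamma_3>-7,\qquad\Gamma_4>-6,$$

while $\Gamma_0=5$. In regime I, Eq. (11) yields

$$(1-b^5)\,\alpha_*\sigma_{\rm I}=\Gamma_2+b\Gamma_4+b^2\Gamma_1+b^3\Gamma_3+5b^4>12-6b-23b^2-7b^3>0.$$

In regime II, it yields $\alpha_*\sigma_{\rm II}=5+b\,\alpha_*\sigma_{\rm I}>0$.

**Theorem 3.** *Let $n_1=2$ and $0\le b\le1/2$, and let $a_*$ be the parameter just constructed.*

*(a) There are $C,\eta_0>0$ such that, for $a\in\Omega$ and $C\theta(a)\le\eta\le\eta_0$, the master is chaotic and both regimes are stable.*

*(b) There are open intervals of $\eta$, accumulating at zero, with the following property. Switch from I to II, and condition on $\mathbf p_0$ being the cycle point nearest to the slave at that moment. As $a\to a_*$ in $\Omega$, the condition has limiting probability $1/5$, and the conditional probability of success tends to one.*

In this case the two regimes are far apart. On either synchronized solution, the similarity function of Ref. [1] vanishes at the correct lag. At the other lag, its square tends to $\sum_n(p_{n+2}-p_n)^2/\sum_np_n^2$, which exceeds 1 by Eq. (12).

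*Proof.* Part (a) follows from Proposition 1. For (b), we show that the mismatch in lag pushes the slave out of its laminar phase, and that it can return with the correct lag. The dependence of the return point on the passage time is the usual one for saddle-node cycles [17].

*Step 1: the slave leaves $p_0$.* First put $a=a_*$, with the master exactly on the cycle and $\mathbf y_0=\mathbf p_0$. After the switch the target is $X_n=p_{n-2}$, so $X_{5k}=p_3$. Since $r_0=r_{-1}=0$, Eq. (8) gives

$$r_n=\epsilon\sum_{0\le2j<n}b^j\,[\,p_{n-2j-2}-F(y_{n-2j-1})\,].\tag{13}$$

While $|y_n|\le2$, we have $r_n=O(\epsilon)$. The sequence $Y_k=y_{5k}$ then obeys

$$Y_{k+1}=G(Y_k)+O(\epsilon).\tag{14}$$

If $Y_0,\dots,Y_k$ lie within a small distance $\kappa$ of $p_0$, Eq. (13) gives the sharper form

$$Y_{k+1}=G(Y_k)+\epsilon\,[\Phi+O(\kappa+\epsilon+2^{-k})],$$

where

$$\Phi=\sum_{j\ge0}b^j(W_{2j+2}-W_{2j}),\qquad W_j=\sum_{n=0}^4\frac{p_{n-j}}{\xi_n}.$$

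By Eq. (12), the numbers $1/\xi_1,\dots,1/\xi_4$ lie in $[-21.7,-18.3]$, $[5.6,6.7]$, $[2.8,3.3]$ and $[-2.6,-2.4]$, respectively. These bounds give $W_0>35$ and $W_1,\dots,W_4<28$. Therefore

$$\Phi=(1-b)\sum_{j\ge1}b^{j-1}(W_{2j}-W_0)<0.$$

Recall that $G(x)\le x$ near $p_0$. We can thus fix $\kappa$ and $k_0$ so that the following holds for small $\epsilon$. For $k\le k_0$, $Y_k=p_0+O(\epsilon)$. Afterwards, $Y_k$ decreases by at least $|\Phi|\epsilon/2$ per step, as long as $Y_k\ge p_0-\kappa$.

For large $k$, let $\epsilon_k$ be the least positive $\epsilon$ for which $\min_{j\le k}Y_j=p_0-\kappa$. The estimate just obtained shows that $\epsilon_k$ exists, that $\epsilon_k=O(1/k)$, and that the minimum is attained at $j=k$. As $\epsilon$ runs over $[0,\epsilon_k]$, the continuous function $Y_k(\epsilon)$ therefore takes every value in $[p_0-\kappa,p_0]$. Throughout this range, the earlier part of the orbit stays near the cycle.

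*Step 2: a route from $p_0$ to $p_3$.* For $x\in[-0.2,p_0]$, direct substitution gives

$$x_1\le-1.58,\qquad x_2\ge0.87,\qquad x_3\le-0.58,\qquad x_4\le-0.88.$$

So $G$ is increasing on this interval and $G'(-0.2)>4$. Substitution also gives $G(-0.2)<-0.7<p_3$.

The map $G$ has negative Schwarzian derivative, and $G'(p_0)=1$. The minimum principle [14] then gives $G'>1$ on $[-0.2,p_0)$. Consequently, the successive preimages of $p_3$ under this branch converge to $p_0$. Choose one of them, $y^*\in(p_0-\kappa,p_0)$, with $G^l(y^*)=p_3$.

*Step 3: the slave reaches the new target.* Fix a large integer $L$. Choose an interval $J\subset(p_0-\kappa,p_0)$ around $y^*$ so small that $G^l,\dots,G^{l+L}$ map it increasingly into a small neighborhood of $p_3$ where $G'>1/2$.

By Step 1, there is a subinterval of $(0,\epsilon_k]$ on which $Y_k$ stays in $J$ and moves from one end of $J$ to the other. For large $k$, Eq. (14) shows that $Y_{k+l+L}-p_3$ changes sign on this subinterval. Choose $\epsilon$ so that $Y_{k+l+L}=p_3$.

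Reading Eq. (14) backwards gives $Y_{k+l+i}=p_3+O_L(\epsilon)$ for $0\le i\le L$. During these last $5L$ steps, the brackets in Eq. (13) are therefore $O_L(\epsilon)$. The earlier brackets are bounded, and they carry geometrically small weights. At $n=5(k+l+L)$ we obtain

$$|r_n|+|r_{n-1}|=O(2^{-L}\epsilon)+O_L(\epsilon^2).$$

Since $y_n=X_n$ and $F$ is locally invertible along the cycle, the same bound holds for $|\mathbf y_n-\mathbf X_n|$. Taking first $L$ and then $k$ large, we get

$$|\mathbf y_n-\mathbf X_n|<c\eta/2,\tag{15}$$

with the constant $c$ of Proposition 1. This strict inequality persists on an open interval of $\eta$. Since $\epsilon_k\to0$, these intervals accumulate at zero.

*Step 4: the chaotic master.* Fix such an $\eta$ and the corresponding time $n$. The orbit up to time $n$ depends continuously on $a$ and on the initial state of the master.

As $a\to a_*$ in $\Omega$, weak convergence shows that the conditioning event has limiting probability $1/5$. On that event, the initial state converges in probability to the one used in Step 1. By Eq. (15), $|\mathbf y_n-\mathbf X_n|<c\eta$ with conditional probability tending to one.

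Finally, by stationarity we may apply Proposition 1(b) at time $n$. Its exceptional event has probability at most $C\theta(a)/\eta$, which tends to zero. ∎

## 4. Conclusion

Strong coupling is not necessary for the two regimes of synchronization to be stable together. For every feedback delay $n_1\ge2$, we have given smooth chaotic delayed maps in which both regimes are stable at arbitrarily close slave parameters, and in which retuning the slave changes the lag. This answers the question raised in Ref. [1]. Theorem 3 also shows that the negative conclusion drawn there from simulations does not hold throughout the delayed Hénon family, even at $b=0.3$.

The results have three limitations.

- The masters lie on the line $\beta=-b\alpha$. The weaker the coupling, the closer they must be taken to the saddle-node. We do not contradict the simulations at the parameter values used in Ref. [1].
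- For $n_1=2$, we have proved the transition only from I to II, and only for selected intervals of coupling and one phase of the cycle.
- The delayed logistic map is covered only at $\beta=0$, where it is affinely equivalent to the case $b=0$. Proposition 1 is not restricted to that case, but applying it for $\beta>0$ would require an analogue of the Homburg–Young theorem in higher dimension.

## References

[1] C. Masoller and D. H. Zanette, *Different regimes of synchronization in nonidentical time-delayed maps*, arXiv:nlin/0203017.

[2] H. U. Voss, Phys. Rev. E 61 (2000) 5115.

[3] C. Masoller, Phys. Rev. Lett. 86 (2001) 2782.

[4] C. Masoller and D. H. Zanette, Physica A 300 (2001) 359.

[5] E. Hernández-García, C. Masoller and C. R. Mirasso, *Anticipating the dynamics of chaotic maps*, arXiv:nlin/0111011.

[6] A. Englert, S. Heiligenthal, W. Kinzel and I. Kanter, *Synchronization of chaotic networks with time-delayed couplings: An analytic study*, arXiv:1101.3956.

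[7] S. Heiligenthal et al., *Strong and weak chaos in nonlinear networks with time-delayed couplings*, arXiv:1109.0878.

[8] D. V. Senthilkumar and M. Lakshmanan, *Transition from anticipatory to lag synchronization via complete synchronization in time-delay systems*, arXiv:nlin/0408036.

[9] Y. Pomeau and P. Manneville, Commun. Math. Phys. 74 (1980) 189.

[10] A. J. Homburg and T. Young, *Intermittency and Jakobson's theorem near saddle-node bifurcations*, Discrete Contin. Dyn. Syst. 17 (2007) 21; arXiv:math/0105249.

[11] W. Just, T. Bernard, M. Ostheimer, E. Reibold and H. Benner, Phys. Rev. Lett. 78 (1997) 203.

[12] J. C. Alexander, J. A. Yorke, Z. You and I. Kan, Int. J. Bifurcation Chaos 2 (1992) 795.

[13] G. Baier and M. Klein, Phys. Lett. A 151 (1990) 281.

[14] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[15] A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. Orsay, 1984–85. See also G. Levin, W. Shen and S. van Strien, *Transversality in the setting of hyperbolic and parabolic maps*, J. Anal. Math. 141 (2020) 247.

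[16] G. Keller, Ergodic Theory Dynam. Systems 10 (1990) 717.

[17] S. Newhouse, J. Palis and F. Takens, Publ. Math. IHÉS 57 (1983) 5.
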